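# How Fast Can We Find Nash Equilibria in Markov Games?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Lee and Yang (2023) proved that decentralized players can reach a Nash equilibrium of a zero-sum discounted Markov game at a linear rate. Their bound needs order $S^4(A+B)^2/((1-\gamma)^9c_+^2)$ rounds to halve the error, where $c_+$ is an error-bound constant of the game. We give an algorithm, `Anchored-PO`, that needs order $\sqrt{AB}/((1-\gamma)c_+)$ rounds, independently of the number of states. It is decentralized, symmetric, rational and last-iterate convergent, and it does not know $c_+$. More precisely, its rate is the reciprocal of the local condition number of the stage games. No deterministic algorithm has a better worst-case rate, even with one state. We also show that optimistic gradient descent/ascent (OGDA) alone need not converge globally, which settles a question left open by Song, Lee and Yang. The same example gives a negative answer, for all small stepsizes, to the ratio-game problem of Daskalakis, Foster and Golowich (2020).

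## 1 Introduction

Zero-sum Markov games (Shapley, 1953) are the basic model of competition in multi-agent reinforcement learning. A learning rule for them should be *decentralized*: a player sees only the Markov decision process that its opponent induces. It should also be *symmetric*, with both players following the same rule, and *rational*, converging to a best response against a stationary opponent.

Song, Lee and Yang (2023) gave the first such rule whose played policies converge linearly to the set of Nash equilibria (NE). Their method, `Homotopy-PO`, alternates between OGDA and a slower averaging method. Its rate is quadratic in the error-bound constant and deteriorates polynomially with the number of states. For a single matrix game, restarted methods depend only linearly on the condition number (Gilpin et al., 2012). This leads to our first question.

> *Q1: What is the best linear rate that decentralized players can attain in a zero-sum Markov game?*

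The averaging method is there because OGDA was only shown to converge locally. Song, Lee and Yang list its global behavior as open.

> *Q2: Does OGDA converge from every starting point without a second method to guide it?*

**Our contribution.** We answer Q1 with an algorithm whose error decays as $\exp(-\Omega(t/\kappa))$, where $\kappa$ is the local condition number of the stage games (Theorem 3.1). The table compares the two guarantees in the parameters of the earlier paper. It omits constants, and also logarithms in the last column.

| | Rounds per halving of the error | Initial delay |
|---|---|---|
| `Homotopy-PO` | $\dfrac{S^4(A+B)^2}{(1-\gamma)^9c_+^2}$ | $\dfrac{S^{12}(A+B)^9}{(1-\gamma)^{37}c_+^6}$ |
| `Anchored-PO` | $\dfrac{\sqrt{AB}}{(1-\gamma)c_+}$ | $\dfrac{\sqrt{AB}}{(1-\gamma)^3c_+}$ |

The exponent $t/\kappa$ is optimal among deterministic algorithms (Theorem 4.1). The factor $(1-\gamma)c_+$ is optimal among methods with a fixed schedule, already with two actions (Proposition 4.2). We do not prove that the initial delay is optimal.

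The answer to Q2 is no. For every $\gamma\in(0,1)$ there is a two-state game in which OGDA, started from the uniform policies with any small stepsizes, keeps a Nash gap of at least $1/12$ forever (Theorem 5.1).

### 1.1 Related work

**Markov games.** Wei et al. (2021b) and Cen et al. (2021, 2023) obtain sublinear rates for unregularized equilibria. The closest work is Song, Lee and Yang (2023). From it we take the interaction protocol and the idea of joining a slow global method to a fast local one by doubling. Li (2026) recently announced a symmetric method with diminishing regularization and global linear convergence. Its full text was not available to us, so we make no quantitative comparison. Theorem 4.1 applies to every deterministic method that uses our protocol.

**Value and policy iteration.** Our slow step is inexact value iteration, which Cen et al. (2021) also implement with an extragradient solver. Our fast step is an inexact form of the Newton step of Pollatschek and Avi-Itzhak (1969). That iteration can cycle (van der Wal, 1978), and Badger et al. (2025) safeguard it with a residual test in the centralized setting.

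**Matrix games.** Our condition number comes from the metric subregularity condition of Wei et al. (2021a). Restarts under such conditions appear in Gilpin et al. (2012), Applegate et al. (2023) and Cai et al. (2023). Our inner loop computes a proximal point (Rockafellar, 1976) by extragradient steps (Korpelevich, 1976). Periodically updated anchors are used by Perolat et al. (2021) and Abe et al. (2024). Our lower bounds adapt the classical resisting-oracle and polynomial arguments (Nemirovski, 1992; Azizian et al., 2020).

**Non-convergence.** Condon (1990) showed that several symmetric best-response schemes cycle. Daskalakis et al. (2020) showed that the Minty condition fails in ratio games. They observed that extragradient nevertheless converges in experiments, and asked whether it always does (their Open Problem 1).

## 2 Notations and Preliminaries

We write $\|\cdot\|$ for the Euclidean or spectral norm and $\mathcal P_{\mathcal C}$ for projection onto $\mathcal C$. The matrix $\Pi$ projects orthogonally onto the vectors with zero sum.

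**Markov game.** There are $S$ states. The min-player has $A$ actions and the max-player has $B$. Rewards $R_s(a,b)$ lie in $[0,1]$, the transition kernel is $\mathbb P$, and the discount factor is $\gamma$. Put $H=1/(1-\gamma)$ and
$$Q_s[V](a,b)=R_s(a,b)+\gamma\sum_{s'}\mathbb P(s'|s,a,b)V(s').$$
A policy pair $z=(x,y)$ has components $z_s\in\Delta:=\Delta_A\times\Delta_B$, a set of diameter at most $2$. Its value vector is $V^z$ and its transition matrix is $P^z$.

**Nash equilibrium.** We use the following facts (Shapley, 1953). The map $V\mapsto(\operatorname{val}Q_s[V])_s$ is a $\gamma$-contraction in $\|\cdot\|_\infty$, and its fixed point is the minimax value $v^*$. The NE set is $\mathcal Z^*=\prod_s\mathcal Z_s^*$, where $\mathcal Z_s^*$ is the equilibrium set of the stage game $Q_s^*=Q_s[v^*]$. Define
$$d(z)=\max_s\operatorname{dist}(z_s,\mathcal Z_s^*),\qquad \operatorname{Gap}(z)=\max_{s,x',y'}\big(V^{x,y'}(s)-V^{x',y}(s)\big).$$
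Then $\operatorname{dist}(z,\mathcal Z^*)\le\sqrt S\,d(z)$. The Bellman equation for $V^z$ gives
$$V^z-v^*=(I-\gamma P^z)^{-1}\big(x_s^\top Q_s^*y_s-v^*(s)\big)_s.\tag{1}$$
For every $y'$ we have $x_s^\top Q_s^*y'_s-v^*(s)\le H\sqrt A\,d(z)$, and symmetrically for the other player. Hence
$$\operatorname{Gap}(z)\le 2H^2\sqrt{A+B}\,d(z).\tag{2}$$

**Interaction protocol.** In round $t=0,1,\dots$ the players play $z^t$. Each observes the rewards and transitions averaged over its opponent's policy. For every $V$, the min-player can therefore compute $Q_s[V]y_s^t$ and the max-player can compute $Q_s[V]^\top x_s^t$. Both can compute $V^{z^t}$.

**Condition number.** The players know $\gamma$, a number $n\ge A+B$, and a number $L>0$ such that $\|\Pi Q_s[V]\Pi\|\le L$ for all $s$ and all $V\in[0,H]^S$. The choice $L=H\sqrt{AB}/2$ is always valid, since the entries of $Q_s[V]$ lie in $[0,H]$. For $w=(x,y)\in\Delta$ let
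$$F_s^V(w)=\tfrac1L\big(\Pi Q_s[V]y,\ -\Pi Q_s[V]^\top x\big),\qquad F_s^*=F_s^{v^*}.$$
The residual $\operatorname{res}_F(w)$ is the least $\xi\ge0$ such that $\langle F(w),w-u\rangle\le\xi\|w-u\|$ for all $u\in\Delta$. For $r\in(0,2]$, let $\kappa_r$ be the least $\kappa\ge1$ such that, for all $s$,
$$\operatorname{dist}(w,\mathcal Z_s^*)\le\kappa\operatorname{res}_{F_s^*}(w)\quad\text{whenever }\operatorname{dist}(w,\mathcal Z_s^*)\le r.\tag{3}$$
Thus $\kappa_r$ is nondecreasing in $r$, and $\kappa_2$ is the global condition number.

By Lemma 4 of Gilpin et al. (2012), there is $c_+>0$ such that the duality gap of any $w$ in any $Q_s^*$ is at least $c_+\operatorname{dist}(w,\mathcal Z_s^*)$. This is the constant used by Song, Lee and Yang. Decreasing it if necessary, we assume $c_+\le H\sqrt{AB}$. The duality gap is at most $2L\operatorname{res}_{F_s^*}(w)$, so
$$\kappa_r\le\kappa_2\le\max\{1,2L/c_+\}.\tag{4}$$

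## 3 An Anchored Algorithm with the Optimal Linear Rate

### 3.1 The algorithm

**Base algorithm.** The call $\texttt{Anchor}(z,V,K,J)$ sets $\theta=1/K$ and $w^0=z$. For $j=0,\dots,J-1$ it computes, at every state,
$$\hat w_s^{j}=\mathcal P_\Delta\!\left(\frac{w_s^j+\theta z_s-F_s^V(w_s^j)}{1+\theta}\right),\qquad w_s^{j+1}=\mathcal P_\Delta\!\left(\frac{w_s^j+\theta z_s-F_s^V(\hat w_s^j)}{1+\theta}\right).\tag{5}$$
The players play $w^0,\hat w^0,w^1,\dots,w^J$, which takes $2J+1$ rounds. The call returns $w^J$.

**Algorithm 1** (`Anchored-PO`). Start with $z=z^0$, $V=0$ and the box $\mathcal C=[0,H]^S$. Run *epochs* $m=1,2,4,\dots$. In epoch $m$, make the following *attempt* for $k=1,2,4,\dots$ until the test is passed.

1. *Slow steps.* Let $K=64Hk$. Repeat $N_k=\lceil 2H\ln(2^{15}nH^2k^3(1+H/L))\rceil$ times:
$$z\leftarrow\texttt{Anchor}\big(z,V,K,1+\lceil5K\log_2K\rceil\big),\quad\text{then}\quad V\leftarrow\mathcal P_{\mathcal C}\big((x_s^\top Q_s[V]y_s)_s\big).$$
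2. *Fast steps.* Repeat $m$ times:
$$z\leftarrow\texttt{Anchor}(z,V,8k,48k+1),\quad\text{then}\quad V\leftarrow\mathcal P_{\mathcal C}(V^z).$$
3. *Test.* Play $z^+$, where $z_s^+=\mathcal P_\Delta(z_s-F_s^V(z_s))$. The test is passed if, for every $s$,
$$x_s^\top Q_s[V]y_s^+-(x_s^+)^\top Q_s[V]y_s\le L4^{-m}\quad\text{and}\quad|x_s^\top Q_s[V]y_s-V(s)|\le L2^{-m}.\tag{6}$$
In that case replace $\mathcal C$ by $\mathcal C\cap\{v:\|v-V\|_\infty\le4HL2^{-m}\}$.

The number $k$ is a guess for the condition number. The variables $z$, $V$ and $\mathcal C$ carry over between attempts and between epochs.

**Decentralized implementation.** Each block of (5) uses only one player's policies and feedback. Every scalar in the value updates and in (6) is known to both players. For example, the min-player obtains $x_s^\top Q_s[V]y_s^+$ from the round in which $z^+$ is played, and the max-player obtains it from the round in which $z$ is played. The players therefore hold the same $V,\mathcal C,k,m$ without exchanging messages. Apart from its latest observations, each stores only a constant number of its own policies and value vectors.

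### 3.2 Global linear convergence

**Theorem 3.1 (Global Linear Convergence).** *There are universal constants $c,C>0$ with the following property. Let $\bar r=2$; if $S=1$, one may instead take any $\bar r\in(0,2]$ with $\bar r\ge d(z^0)$. Put $\bar\kappa=\kappa_{\bar r}$ and $\ell=\ln(2n\bar\kappa H(1+1/L))$. For every $r\in(0,\bar r]$ and every round $t$, the policies played by `Anchored-PO` satisfy*
$$d(z^t)\le2\exp\left(-c\,\frac{t-T_r}{\kappa_r}\right),\qquad T_r=C\bar\kappa\left(H^2\ell^3+\ln\frac2r\right).$$

The algorithm does not depend on $r$, so its eventual rate is governed by $\lim_{r\to0}\kappa_r$. Taking $r=2$ and using (2) and (4) gives the bounds in the table.

**Corollary 3.2.** *With $L=H\sqrt{AB}/2$ and $n=A+B$, we have $d(z^t)\le\epsilon$ and $\operatorname{Gap}(z^t)\le\epsilon$ in every round after the first*
$$\widetilde O\!\left(\frac{\sqrt{AB}}{(1-\gamma)^3c_+}\right)+O\!\left(\frac{\sqrt{AB}}{(1-\gamma)c_+}\log\frac1\epsilon\right).$$
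*The hidden logarithms involve neither $S$ nor $\epsilon$.*

**Rationality.** Suppose the opponent is stationary. The learner's computations then coincide with self-play in the game where the opponent has a single, averaged action. The numbers $L$ and $n$ remain valid for that game, and its equilibrium policies are the best responses. Theorem 3.1 gives linear convergence to them.

**Proof sketch of Theorem 3.1.** The value error caused by a proximal step is *quadratic* in the distance to the NE set. For large enough $k$, this lets the slow steps contract the value error together with the squared distance. It also lets each fast step halve the distance in $O(k)$ rounds, because the factor $H$ lost in policy evaluation multiplies only a quadratic term. All estimates hold state by state, so $S$ never appears. Finally, a passed test confines later value estimates to a small box around $v^*$, which stops wrong guesses of $k$ from undoing the progress made. The full proof is in Appendices A and B.

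## 4 Lower Bounds on the Linear Rate

The first bound allows arbitrary computation, and the two players may pool their feedback.

**Theorem 4.1 (Deterministic Algorithms).** *Let $\kappa\ge4$, $T\ge1$ and $A=B=3T+2$. For every deterministic algorithm started from the uniform pair $z^0$, there is a one-state game with $L=1/4$, $d(z^0)=1/(4A)$ and $\kappa_{d(z^0)}\le\kappa$ in which*
$$d(z^T)\ge\frac{e^{-4T/\kappa}}{4A\sqrt\kappa}.$$

On this class of games, Theorem 3.1 applies with $r=\bar r=d(z^0)$, and its delay is polylogarithmic in $T$. The best worst-case value of $-T^{-1}\ln d(z^T)$ is therefore $\Theta(1/\kappa)$ as $T\to\infty$. The dimension has to grow with $T$ in such a statement, since players with unlimited memory can read off the game in $\max\{A,B\}$ rounds.

In fixed dimension we restrict the algorithm instead. For $0<|\mu|\le1$, let $\mathcal G_\mu$ have a state $s_0$ with actions $a,b\in\{\pm1\}$ and reward $0$. From $s_0$ the game moves with probability $(1+\mu ab)/2$ to an absorbing state with reward $1$, and otherwise to an absorbing state with reward $0$. Then $Q^*_{s_0}(a,b)=\gamma H(1+\mu ab)/2$, and $c_+=\gamma H|\mu|/\sqrt2$ is a valid error-bound constant.

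Call a method *non-adaptive* on this family if it generates a prescribed finite number of points at $s_0$ in each round, played or auxiliary, in the following way. Each point is the projection onto $\Delta$ of an affine combination of earlier points plus a linear combination of the observed vectors $F^*_{s_0}(z_{s_0}^j)$. The coefficients depend on neither $\mu$ nor $z^0$.

`Homotopy-PO` is non-adaptive. So is `Anchored-PO` when every epoch starts from a fixed $k\ge\kappa_2$. In both cases the reason is that the value estimates at the absorbing states do not depend on $\mu$ or $z^0$.

**Proposition 4.2 (Non-adaptive Methods).** *Let $0<c_0<\gamma H/\sqrt2$. Suppose that, in every $\mathcal G_\mu$ with $c_+\ge c_0$ and from every start, all points that a non-adaptive method generates after $t$ rounds lie within $C_0\rho^t$ of the equilibrium. Then $\rho\ge1-\sqrt2(1-\gamma)c_0/\gamma$.*

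Both proofs are in Appendix C.

## 5 Non-convergence of OGDA

Let $\Phi_s(z)=(Q_s[V^z]y_s,\,-Q_s[V^z]^\top x_s)$. Starting from $\tilde z^0=z^0$, consider
$$z_s^t=\mathcal P_\Delta\big(\tilde z_s^{t-1}-\eta_t'\Phi_s(\bar z^t)\big),\qquad\tilde z_s^t=\mathcal P_\Delta\big(\tilde z_s^{t-1}-\eta_t\Phi_s(z^t)\big).\tag{7}$$
The choice $\bar z^t=z^{t-1}$ is the OGDA method of Song, Lee and Yang. The choice $\bar z^t=\tilde z^{t-1}$ is extragradient.

**Matching pennies with a replay option.** The game has a state $s_0$ and an absorbing state with reward $0$. At $s_0$ the min-player chooses a sign. The max-player has one *tails* action, of sign $-1$, and $2N$ *heads* actions, of sign $+1$. The reward is the product of the signs. Half of the heads actions are *replay* actions, which keep the game at $s_0$. The other half are *stop* actions. Tails and stop lead to the absorbing state. Finally, we replace every reward $R$ by $(1+R)/2$ so that rewards lie in $[0,1]$.

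**Theorem 5.1 (Non-convergence).** *For every $\gamma\in(0,1)$ there are $N_0$ and $\eta_0>0$ such that the following holds for all $N\ge N_0$. Run either version of (7) on this game with arbitrary stepsizes $\eta_t,\eta'_t\in(0,\eta_0]$. For every $z^0$ in a neighborhood of the uniform pair,*
$$\operatorname{Gap}(z^t)\ge\tfrac1{12}\quad\text{and}\quad\operatorname{Gap}(\tilde z^t)\ge\tfrac1{12}\qquad\text{for all }t.$$

For large $N$ this covers every stepsize allowed in the local convergence theorem of Song, Lee and Yang. The max-player quickly switches to replay when it is winning and to stop when it is losing. This turns the closed orbits of matching pennies into outward spirals, and small optimistic steps cannot compensate. The proof is in Appendix D.

**Remark 5.2 (Ratio games).** Use the rewards $R=\pm1$. Then $V^z(s_0)=x^\top Ry/x^\top\Sigma y$, where $\Sigma$ equals $1-\gamma$ in the replay columns and $1$ elsewhere. Up to constant vectors, which do not affect projections, the descent/ascent field of this ratio is $\Phi_{s_0}(z)/x^\top\Sigma y$. Extragradient on the ratio with learning rate $\eta$ is thus an instance of (7) with stepsizes at most $H\eta$. It fails to converge to equilibrium for all sufficiently small $\eta$, and scaling down $R$ covers any prescribed bounded range of $\eta$. In this sense Open Problem 1 of Daskalakis et al. (2020) has a negative answer for every minimum stopping probability $\zeta=1-\gamma\in(0,1)$.

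## 6 Conclusion

Decentralized players can solve a zero-sum Markov game at the linear rate that is optimal for its stage games, while OGDA alone may not solve it at all. We do not know whether the factor $H^2$ in the delay or the factor $\sqrt{AB}$ in Corollary 3.2 is necessary. Our lower bounds do not cover randomized algorithms. The shared test also relies on the exact feedback of the protocol, and a version for noisy feedback remains to be found.

## References

- Abe, K., Ariu, K., Sakamoto, M. and Iwasaki, A. (2024). Adaptively perturbed mirror descent for learning in games. *ICML*.
- Applegate, D., Hinder, O., Lu, H. and Lubin, M. (2023). Faster first-order primal-dual methods for linear programming using restarts and sharpness. *Math. Program.* 201.
- Azizian, W., Scieur, D., Mitliagkas, I., Lacoste-Julien, S. and Gidel, G. (2020). Accelerating smooth games by manipulating spectral shapes. *AISTATS*.
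- Badger, K., Huang, J. and Petrik, M. (2025). Convergence of fast policy iteration in Markov games and robust MDPs. arXiv:2508.06661.
- Cai, Y., Farina, G., Grand-Clément, J., Kroer, C., Lee, C.-W., Luo, H. and Zheng, W. (2023). Last-iterate convergence properties of regret-matching algorithms in games. arXiv:2311.00676.
- Cen, S., Chi, Y., Du, S. S. and Xiao, L. (2023). Faster last-iterate convergence of policy optimization in zero-sum Markov games. *ICLR*.
- Cen, S., Wei, Y. and Chi, Y. (2021). Fast policy extragradient methods for competitive games with entropy regularization. *NeurIPS*.
- Condon, A. (1990). On algorithms for simple stochastic games. *Advances in Computational Complexity Theory* 13.
- Daskalakis, C., Foster, D. J. and Golowich, N. (2020). Independent policy gradient methods for competitive reinforcement learning. *NeurIPS*.
- Gilpin, A., Peña, J. and Sandholm, T. (2012). First-order algorithm with $O(\ln(1/\epsilon))$ convergence for $\epsilon$-equilibrium in two-person zero-sum games. *Math. Program.* 133.
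- Korpelevich, G. M. (1976). The extragradient method for finding saddle points and other problems. *Matecon* 12.
- Li, Y. (2026). Symmetric policy optimization for zero-sum Markov games. arXiv:2610.39328.
- Nemirovski, A. (1992). Information-based complexity of linear operator equations. *J. Complexity* 8.
- Perolat, J. et al. (2021). From Poincaré recurrence to convergence in imperfect information games: finding equilibrium via regularization. *ICML*.
- Pollatschek, M. and Avi-Itzhak, B. (1969). Algorithms for stochastic games with geometrical interpretation. *Management Sci.* 15.
- Rockafellar, R. T. (1976). Monotone operators and the proximal point algorithm. *SIAM J. Control Optim.* 14.
- Shapley, L. S. (1953). Stochastic games. *PNAS* 39.
- Song, Z., Lee, J. D. and Yang, Z. (2023). Can we find Nash equilibria at a linear rate in Markov games? arXiv:2303.03095.
- van der Wal, J. (1978). Discounted Markov games: generalized policy iteration method. *J. Optim. Theory Appl.* 25.
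- Wei, C.-Y., Lee, C.-W., Zhang, M. and Luo, H. (2021a). Linear last-iterate convergence in constrained saddle-point optimization. *ICLR*.
- Wei, C.-Y., Lee, C.-W., Zhang, M. and Luo, H. (2021b). Last-iterate convergence of decentralized optimistic gradient descent/ascent in infinite-horizon competitive Markov games. *COLT*.

## Appendix A. Stability of anchored steps under value errors

Fix a state $s$ and $V\in[0,H]^S$, and drop the subscript $s$ from policies. Write
$$G=Q_s[V],\quad F=F_s^V,\quad F^*=F_s^*,\quad e=\|V-v^*\|_\infty/L,\quad D(\cdot)=\operatorname{dist}(\cdot,\mathcal Z_s^*).$$
For $w=(x,y)$ and $u=(x',y')$ in $\Delta$ we have $L\langle F(w),w-u\rangle=x^\top Gy'-x'^\top Gy$. This identity and the definition of $L$ give
$$\langle F(w)-F(u),w-u\rangle=0,\qquad\|F(w)-F(u)\|\le\|w-u\|.\tag{8}$$
The entries of $G-Q_s^*$ are at most $\gamma Le$ in absolute value, so
$$|\langle F(w)-F^*(w),w-u\rangle|\le2e,\qquad\|F(w)-F^*(w)\|\le\sqrt n\,e.\tag{9}$$
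If $u\in\mathcal Z_s^*$, then $\langle F^*(w),w-u\rangle\ge0$.

For $a\in\mathbb R^{A+B}$, let $\operatorname{prox}_K(a)$ be the point $p\in\Delta$ satisfying
$$K\langle F(p),p-u\rangle\le\langle a-p,p-u\rangle\qquad\text{for all }u\in\Delta.\tag{10}$$
It exists and is unique because this variational inequality is strongly monotone. Note that $\operatorname{res}_F(p)\le\|a-p\|/K$.

**Lemma A.1.** *Let $k\ge\kappa_r$ and $D(w)\le r$. If $\langle F(w),w-u\rangle\le\xi\|w-u\|+g$ for all $u\in\Delta$, then $D(w)^2\le4k^2\xi^2+8k(g+2e)$.*

*Proof.* Let $p$ solve (10) with $(F,K,a)$ replaced by $(F^*,k,w)$, and put $\delta=\|w-p\|$. Taking $u\in\mathcal Z_s^*$ gives $\|p-u\|\le\|w-u\|$, so $D(p)\le r$. Then (3) gives $D(p)\le\delta$, whence $D(w)\le2\delta$. Taking $u=w$ and using (8) and (9), we get
$$\delta^2\le k\langle F^*(w),w-p\rangle\le k(\xi\delta+g+2e).$$
Thus $\delta^2\le k^2\xi^2+2k(g+2e)$. ∎

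**Lemma A.2.** *The point $p=(x,y)=\operatorname{prox}_K(a)$ satisfies:*

(a) $\|a-p\|^2+D(p)^2\le D(a)^2+4Ke$ *and* $\|a-p\|\le D(a)+K\sqrt n\,e$;

(b) $|x^\top Gy-v^*(s)|/L\le\gamma e+D(a)^2/(4K)$.

*Proof.* Let $u=(x^*,y^*)$ be the point of $\mathcal Z_s^*$ nearest to $a$. By (10) and (9),
$$\|a-p\|^2+\|p-u\|^2=D(a)^2-2\langle a-p,p-u\rangle\le D(a)^2+2K\min\{2e,\ \sqrt n\,e\|p-u\|\}.$$
The first claim of (a) is immediate. The second follows from $2K\sqrt n\,e\|p-u\|\le K^2ne^2+\|p-u\|^2$.

For (b), write $a=(a_x,a_y)$ and apply (10) at $(x^*,y)$:
$$\frac{x^\top Gy-x^{*\top}Gy}{L}\le\frac{\langle a_x-x,x-x^*\rangle}K\le\frac{\|a_x-x^*\|^2}{4K}.$$
Also $x^{*\top}Gy\le v^*(s)+\gamma Le$. This gives the upper bound. Applying (10) at $(x,y^*)$ gives the lower bound. ∎

**Lemma A.3.** *Consider $\texttt{Anchor}(z,V,K,J)$ with $K\ge1$. Let $p=\operatorname{prox}_K(z)$ and $\tau=2^{-(J-1)/(2K)}$.*

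(a) *We have $\|w^J-p\|\le\tau\|z-p\|$. Moreover, $w^J=\operatorname{prox}_K(a)$ for some $a$ with $\|a-z\|\le5K\tau\|z-p\|$.*

(b) *We have $D(w^j)^2\le D(z)^2+4ej$ and $D(\hat w^j)\le2\sqrt{D(z)^2+4ej}+\sqrt n\,e$. Also $D(\mathcal P_\Delta(z-F(z)))\le2D(z)+\sqrt n\,e$.*

*Proof.* Write $w,\hat w,w'$ for $w^j,\hat w^j,w^{j+1}$. The projections in (5) give, for all $u\in\Delta$,
$$\langle F(w)+\theta(\hat w-z)+\hat w-w,\ w'-\hat w\rangle\ge0,$$
$$\langle F(\hat w)+\theta(w'-z)+w'-w,\ u-w'\rangle\ge0.\tag{11}$$
Add these inequalities. For $b=w$ and $b=z$, use the identity
$$2\langle\hat w-b,w'-\hat w\rangle+2\langle w'-b,u-w'\rangle=\|u-b\|^2-\|\hat w-b\|^2-\|w'-\hat w\|^2-\|u-w'\|^2.$$
By (8), $2\langle F(w)-F(\hat w),w'-\hat w\rangle\le\|w-\hat w\|^2+\|w'-\hat w\|^2$. We obtain
$$(1+\theta)\|w'-u\|^2\le\|w-u\|^2+\theta\|z-u\|^2-\theta\|\hat w-z\|^2-2\langle F(\hat w),\hat w-u\rangle.\tag{12}$$

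(a) By (8) and (10),
$$-2\langle F(\hat w),\hat w-p\rangle\le2\theta\langle z-p,p-\hat w\rangle\le\theta\|\hat w-z\|^2-\theta\|z-p\|^2.$$
So (12) at $u=p$ gives $(1+\theta)\|w'-p\|^2\le\|w-p\|^2$. Since $(1+\theta)^K\ge2$, both $w^{J-1}$ and $w^J$ lie within $\tau\|z-p\|$ of $p$.

Now take $j=J-1$. Inequality (11) says that $w'=\operatorname{prox}_K(a)$ for
$$a=z-K\big(F(\hat w)-F(w')+w'-w\big).$$
Since $p=\mathcal P_\Delta\big((p+\theta z-F(p))/(1+\theta)\big)$, nonexpansiveness gives $\|\hat w-p\|\le2\|w-p\|$. Hence $\|a-z\|\le K(\|\hat w-w'\|+\|w'-w\|)\le5K\|w-p\|$.

(b) Let $u\in\mathcal Z_s^*$ be nearest to $z$. By (9) and (12),
$$(1+\theta)\|w'-u\|^2\le\|w-u\|^2+\theta D(z)^2+4e.$$
Induction gives $\|w^j-u\|^2\le D(z)^2+4ej$. Since $u=\mathcal P_\Delta(u-F^*(u)/(1+\theta))$, we also have
$$\|\hat w-u\|\le\frac{2\|w-u\|+\theta D(z)+\sqrt n\,e}{1+\theta}.$$
This proves the second claim. The same computation with $\theta=0$ and $w=z$ proves the third. ∎

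## Appendix B. Proof for global linear convergence

We keep the notation of Appendix A, with $V$ the current value estimate.

**Lemma B.1 (Certificate).** *If the test of epoch $m$ is passed, then $e\le4H2^{-m}$. If also $d(z)\le r$, then $d(z)^2\le88\kappa_rH2^{-m}$.*

*Proof.* Fix a state. The projection defining $z^+$ and (6) give $\|z-z^+\|^2\le\langle F(z),z-z^+\rangle\le4^{-m}$. Therefore, for all $u\in\Delta$,
$$\langle F(z),z-u\rangle\le4^{-m}+\langle z-z^+,z^+-u\rangle\le3\cdot2^{-m}.$$
So $z$ has duality gap at most $3L2^{-m}$ in $G$. With the second part of (6), this gives $|\operatorname{val}G-V(s)|\le4L2^{-m}$. Shapley's contraction yields the first claim. Lemma A.1 with $\xi=0$ and $g=3\cdot2^{-m}$ yields the second. ∎

Consequently $\mathcal C$ always contains both $v^*$ and the current $V$. Projection onto $\mathcal C$ acts coordinatewise, so it never increases the value error.

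Call an attempt *regular* if, for some $r$ with $\kappa_r\le k$, the following points have $D\le r$ at every state: the output of each call to `Anchor`, and the point $\operatorname{prox}_K(z)$ of each fast step.

**Lemma B.2 (Slow step).** *In a regular attempt, each slow step multiplies $M=\max\{ke,\ d(z)^2/40\}$ by at most $1-1/(2H)$.*

*Proof.* Here $K=64Hk$ and $\tau\le K^{-5/2}$. Fix a state, and write the output as $w=\operatorname{prox}_K(a)$ using Lemma A.3(a). By Lemma A.2(a), $\|a-z\|^2\le25K^{-3}(D(z)^2+4Ke)$. Hence
$$D(a)^2\le2D(z)^2+2\|a-z\|^2\le3D(z)^2+e\le121M.$$
By Lemma A.2(b), the new value error $e'$ satisfies
$$ke'\le\gamma M+\frac{121M}{256H}\le\Big(1-\frac1{2H}\Big)M.$$
By Lemma A.2(a), $\operatorname{res}_F(w)^2\le(121M+4Ke)/K^2$. Lemma A.1 then gives
$$D(w)^2\le\frac{484M}{64^2}+\frac{16M}{64}+16M\le17M\le40\Big(1-\frac1{2H}\Big)M.\qquad∎$$

**Lemma B.3 (Fast step).** *Let $\rho_k=1/(24\sqrt nHk)$ and $M\le\rho_k$. In a regular attempt, suppose that $d(z)\le M$ and $12\sqrt n\,ke\le M$ before a fast step. After the step, both inequalities hold with $M/2$ in place of $M$, and the left sides of (6) are at most $9LM^2$ and $LM$, respectively.*

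*Proof.* Here $K=8k$ and $\tau=1/8$. Fix a state. Let $p=\operatorname{prox}_K(z)$, and let $w=(x,y)=\operatorname{prox}_K(a)$ be the output. Lemma A.2(a) gives $\|z-p\|\le5M/3$. By (3), (9) and Lemma A.3(a),
$$D(p)\le k\Big(\frac{\|z-p\|}K+\sqrt n\,e\Big)\le\frac{7M}{24},\qquad D(w)\le D(p)+\frac{\|z-p\|}8\le\frac M2.$$
Moreover,
$$\operatorname{res}_{F^*}(w)\le\frac{\|a-w\|}K+\sqrt n\,e\le\Big(\frac58+\frac9{64}\Big)\frac{5M}3+\frac M{12}\le2M.$$
Let $(x^*,y^*)\in\mathcal Z_s^*$ be nearest to $w$. Then
$$x^\top Q_s^*y-v^*(s)\le(x-x^*)^\top Q_s^*y=L\langle F^*(w),w-(x^*,y)\rangle\le LM^2.$$
Comparing with $(x,y^*)$ gives the lower bound $-LM^2$. By (1), the new value error satisfies $e'\le HM^2$. Since $M\le\rho_k$, we get $12\sqrt n\,ke'\le M/2$.

Let $F'$ be the operator for the new value estimate. By (9), $\operatorname{res}_{F'}(w)\le3M$. For $w^+=\mathcal P_\Delta(w-F'(w))$ it follows that
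$$\|w-w^+\|^2\le\langle F'(w),w-w^+\rangle\le3M\|w-w^+\|.$$
So the middle term is at most $9M^2$, which bounds the first quantity in (6). The second is at most $L(M^2+2e')\le LM$. ∎

**Lemma B.4.** *Every regular attempt passes its test.*

*Proof.* The potential of Lemma B.2 starts below $k(1+H/L)$. After $N_k$ slow steps it is at most $\rho_k^2/40$, since $2^{15}\ge40\cdot24^2$. The hypotheses of Lemma B.3 then hold with $M=\rho_k$. By induction they hold before the last fast step with $M=2^{1-m}\rho_k\le2^{-m}/12$. This implies (6). ∎

**Proof of Theorem 3.1.** All implicit constants below are universal.

*Step I: Length of an epoch.* Every attempt with $k\ge\bar\kappa$ is regular with radius $\bar r$. For $\bar r=2$ this is immediate. For $S=1$, the matrix $Q_s[V]-Q_s^*$ is constant, so $F=F^*$. The terms involving $e$ can then be dropped from Lemmas A.2(a) and A.3(b), and all outputs and proximal points stay within $d(z^0)$ of the NE set.

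An attempt with $k<2\bar\kappa$ takes $O(k(H^2\ell^2+m))$ rounds. Suppose $1\le\kappa\le\bar\kappa$ and every attempt of epoch $m$ with $k\ge\kappa$ is regular. By Lemma B.4 the epoch uses only values $k<2\kappa$, so its length is
$$O\big(\kappa(H^2\ell^2+m)\big).\tag{13}$$
In particular, (13) always holds with $\kappa=\bar\kappa$.

*Step II: Stability during an epoch.* Let $m\ge2$ and $\delta=2^{-m/2}$. The preceding epoch ended with a passed test. By Lemma B.1, epoch $m$ starts with $d(z)^2\le88\bar\kappa H\delta$. The box has sides at most $8HL\delta$, so $e\le8H\delta$ throughout the epoch.

Apply Lemma A.3(b) to the successive calls, bounding their total length by (13) with $\kappa=\bar\kappa$. Apply Lemma A.2(a) to the proximal points of the fast steps, for which $K\le16\bar\kappa$. All these points, and all points played in the epoch, satisfy
$$D^2=O\big(n\bar\kappa H^3\ell^2\,m\,2^{-m/2}\big).$$
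Hence, for a universal $C_1\ge2$, they satisfy
$$D\le2^{-m/8}\qquad\text{whenever }m\ge C_1\ell.\tag{14}$$

*Step III: Summation.* Let $m_1$ be the least power of two that is at least $\max\{C_1H^2\ell^2,\ 8\log_2(1/r)\}$. There are $O(\ell)$ epochs with $m<H^2\ell^2$, each of length $O(\bar\kappa H^2\ell^2)$. Each later epoch has length $O(\bar\kappa m)$. So epoch $m_1$ starts by round $T_r$ if $C$ is large enough.

For $m\ge m_1$, (14) shows that every attempt with $k\ge\kappa_r$ is regular. By (13), epoch $m$ then has length $O(\kappa_rm)$. A round $t\ge T_r$ therefore lies in an epoch $m\ge m_1$ with $t-T_r=O(\kappa_rm)$, and (14) gives the claimed bound. For $t<T_r$ the bound follows from $d\le2$. ∎

## Appendix C. Proofs for the lower bounds

**Proof of Theorem 4.1.** Put $q=1-2/\kappa$. Let $h_0,\dots,h_T\in\mathbb R^A$ be orthonormal and orthogonal to $\mathbf 1$; they are chosen below. Define
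$$U=\Pi-q\sum_{i<T}h_ih_{i+1}^\top,\qquad y^*=\frac{\mathbf 1}A,\qquad x^*=y^*+\omega\sum_{i\le T}q^ih_i,$$
where $\omega>0$ is fixed by $\|x^*-y^*\|=1/(4A)$. Then $\omega$ does not depend on the $h_i$, and $\omega\ge\sqrt{1-q^2}/(4A)\ge1/(4A\sqrt\kappa)$. Telescoping gives $U^\top x^*=\omega h_0$.

Take the reward matrix
$$R=\tfrac12\mathbf 1\mathbf 1^\top+\tfrac18\big(U-\omega\mathbf 1h_0^\top\big).$$
Since $\|U\|\le2$, its entries lie in $[0,1]$ and $L=1/4$ is valid. We have
$$F^*(x,y)=\tfrac12\big(U(y-y^*),\,-U^\top(x-x^*)\big).$$
On $\mathbf 1^\perp$ the singular values of $U$ are at least $2/\kappa$. Hence $\|F^*(z)\|\ge\|z-z^*\|/\kappa$, where $z^*=(x^*,y^*)$. Points within $1/(4A)$ of $z^*$ have positive coordinates, so their residual equals $\|F^*(z)\|$. Since the NE set is convex, $z^*$ is the unique equilibrium. Thus $d(z^0)=1/(4A)$ and $\kappa_{d(z^0)}\le\kappa$.

Choose $h_t$ after the algorithm selects $z^t$, orthogonal to $\mathbf 1$, to $h_0,\dots,h_{t-1}$, and to $x^j,y^j$ for $1\le j\le t$. These are at most $3T+1<A$ constraints. Then $x^t$ and $y^t$ are orthogonal to every $h_i$ with $i\ge t$. The feedback $Ry^t$ and $R^\top x^t$ therefore depends only on $h_0,\dots,h_t$, and the whole run is consistent with the final game. Finally,
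$$d(z^T)\ge|\langle x^T-x^*,h_T\rangle|=\omega q^T\ge\omega e^{-4T/\kappa}.\qquad∎$$

**Proof of Proposition 4.2.** Put $\mu_0=\sqrt2c_0/(\gamma H)$, so the games concerned are those with $\mu_0\le|\mu|\le1$. We may assume $\rho<1$. Work at $s_0$. There the equilibrium $z^*$ is uniform, and $F^*(z)$ is $\mu$ times a fixed linear function of $z-z^*$.

By hypothesis, all points generated after some fixed round have positive coordinates. If $z^0=z^*$, every generated point equals $z^*$. By continuity, uniformly in $\mu$, we can fix $z^0\ne z^*$ so close to $z^*$ that the finitely many earlier points also have positive coordinates. Every projection then acts as the identity. Hence
$$\frac{\langle z^t-z^*,z^0-z^*\rangle}{\|z^0-z^*\|^2}=f_t(\mu)$$
for a polynomial $f_t$ of degree at most $t$ with $f_t(0)=1$. The even part of $f_t$ is a polynomial of degree at most $t/2$ in $\mu^2$. The extremal property of Chebyshev polynomials on $[\mu_0^2,1]$ gives
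$$\max_{\mu_0\le|\mu|\le1}|f_t(\mu)|\ge\Big(\frac{1-\mu_0}{1+\mu_0}\Big)^{t/2}\ge(1-\mu_0)^t.$$
Letting $t\to\infty$ shows that $\rho\ge1-\mu_0$. ∎

## Appendix D. Proof for non-convergence of OGDA

We use the rewards $\pm1$ at $s_0$ and $0$ at the absorbing state. Passing to $(1+R)/2$ only halves the effective stepsizes and the Nash gap. Implicit constants in this appendix depend only on $\gamma$.

For a policy pair, let $\alpha$ and $\beta$ be the expected signs of the min-player and the max-player at $s_0$, and let $\varphi$ be the probability of replay. The value at $s_0$ is
$$W=\frac{\alpha\beta}{1-\gamma\varphi}.$$
The min-player's action values are $\pm\beta+\gamma\varphi W$. The max-player's action values $q_b$ are $-\alpha$ for tails, $\alpha$ for stop, and $\alpha+\gamma W$ for replay.

Put $E=2\alpha^2+\beta^2$. By deviating, the max-player can obtain at least $|\alpha|$ and the min-player at most $-|\beta|$. Thus
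$$\operatorname{Gap}\ge|\alpha|+|\beta|\ge\sqrt{E/2}.\tag{15}$$
Assume that $z^0$ has $E>1/8$ and gives each heads action probability at most $1/N$. For $N\ge2$, this holds in a neighborhood of the uniform pair.

**Step I: One projected step.** Each update in (7) starts from a base point $\tilde z$, has a stepsize $\eta$, and uses action values computed at some point with parameters $(\alpha,\beta,W)$. The max-player's new policy is
$$y_b'=\big(\tilde y_b+\eta(q_b-\lambda)\big)_+$$
for some $\lambda\in[\min_bq_b,\max_bq_b]$. Each coordinate of either player moves by $O(\eta)$. So does each expected sign, being an affine function of one coordinate.

The difference between the probabilities of two stop actions never grows, and the least likely stop action has probability at most $1/N$. The same holds for replay. Hence every heads action always has probability at most $2/N$.

Suppose now that $|\tilde\alpha|,|\tilde\beta|\le1/2$ and $\eta$ is small. The min-player's coordinates and the tails coordinate stay positive, so
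$$\alpha'-\tilde\alpha=-2\eta\beta,\qquad\beta'-\tilde\beta=2\eta(\alpha+\lambda).\tag{16}$$
Let $\bar q=\alpha+\gamma W_+$ be the larger of the two heads values. We claim that
$$\alpha+\gamma W/2-O(1/N)\le\lambda\le\bar q+O(1/N).\tag{17}$$
The increments $y'_b-\tilde y_b$ sum to zero, and each is at least $\eta(q_b-\lambda)$. So $\lambda$ is at least the mean of the $q_b$, which gives the lower bound. If $\lambda>\bar q$, each heads action loses at least the fraction $\min\{1,\eta(\lambda-\bar q)N/2\}$ of its mass. Heads has total mass at least $1/4$, while tails gains only $O(\eta)$. This gives the upper bound.

Call the stop actions *inferior* if $W>0$, and the replay actions inferior if $W<0$. By (17), an inferior action satisfies
$$q_b-\lambda\le-\gamma|\alpha\beta|/2+O(1/N).\tag{18}$$
If the inferior actions have no mass at the base point, their increments are nonnegative. Summing the other increments gives $N(\bar q-\lambda)+(-\alpha-\lambda)\le0$. Together with (17), this yields
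$$\lambda=\bar q+O(1/N).\tag{19}$$

**Step II: The limiting flow.** We claim that $E(\tilde z^t)>1/16$ for all $t$, provided $N$ is large and all stepsizes are small. Suppose not. Then for each $j$ there is a run with $N\ge j$ and stepsizes at most $1/j$ that reaches $E(\tilde z^t)\le1/16$. Keep the segment that ends at the first such iterate and starts at the last earlier iterate with $E>1/8$. For large $j$, Step I applies throughout this segment.

Interpolate $(\tilde\alpha,\tilde\beta)$ linearly, giving step $t$ the duration $\eta_t$. These curves are uniformly Lipschitz. Along a subsequence, their durations tend to some $\tau^*\in(0,\infty]$, and they converge locally uniformly to a curve $(\alpha,\beta)$ on $[0,\tau^*)$. The limit starts at $E=1/8$ and stays in $\{E\le1/8\}$. If $\tau^*<\infty$, then $E\to1/16$ as $\tau\to\tau^*$. The expected signs of the points $z^t$ converge to the same curve.

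Fix $\tau\in(0,\tau^*)$ and consider the steps covering time $\tau$.

- If $\alpha(\tau)\beta(\tau)=0$, then $W\to0$, and (17) gives $\lambda\to\alpha(\tau)$.
- Otherwise, for large $j$, the product $\alpha\beta$ has constant sign and absolute value at least some $\delta>0$ on a fixed interval around $\tau$. By (18), each inferior action loses mass there at rate at least $\gamma\delta/4$ until it is empty. This takes time at most $8/(\gamma\delta N)+1/j\to0$. It then stays empty on that interval in both $\tilde z^t$ and $z^t$. So (19) applies at time $\tau$. If $\alpha\beta>0$, all heads mass is on replay, and $\varphi=(1+\beta)/2$.

The velocities in (16) therefore converge pointwise. By bounded convergence, the limit satisfies
$$\dot\alpha=-2\beta,\qquad\dot\beta=4\alpha+\frac{2\gamma(\alpha\beta)_+}{1-\gamma(1+\beta)/2}=\begin{cases}4\alpha/(1-\nu\beta),&\alpha\beta>0,\\4\alpha,&\alpha\beta\le0,\end{cases}\tag{20}$$
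where $\nu=\gamma/(2-\gamma)\in(0,1)$.

**Step III: The flow spirals outward.** In $\{0<E\le1/8\}$, solutions of (20) turn counterclockwise with angular speed at least $2$. Differentiation shows that $E$ is constant in the second and fourth quadrants, and that $E-\frac23\nu\beta^3$ is constant in the first and third.

Thus $E$ decreases only in the third quadrant. During a passage through that quadrant starting from level $E_a$, we have $E\ge E_a-\frac23|\beta|^3\ge E_a-\frac23E$. Hence $E\ge\frac35\cdot\frac18=\frac3{40}$ until the curve first meets the positive $\alpha$-axis.

Now consider a turn that starts on this axis at level $E_0$. It crosses the positive $\beta$-axis at a height $\beta_1$ with $\beta_1^2=E_0+\frac23\nu\beta_1^3$. In the third quadrant, $\beta^2\le E=\beta_1^2-\frac23\nu|\beta|^3$. So $|\beta|\le\beta_1$ there, and
$$E=E_0+\tfrac23\nu\big(\beta_1^3-|\beta|^3\big)\ge E_0.$$
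Thus $E\ge E_0$ throughout the turn. Let the curve cross the negative $\beta$-axis at $-\beta_2$. Then $\beta_1^2-\beta_2^2=\frac23\nu\beta_2^3$ and $\beta_2^2\ge E_0$. The full turn raises $E$ by
$$\tfrac23\nu(\beta_1^3-\beta_2^3)\ge\tfrac23\nu\beta_2(\beta_1^2-\beta_2^2)=\tfrac49\nu^2\beta_2^4\ge\tfrac49\nu^2E_0^2.$$

It follows that $E\ge3/40>1/16$ at all times, which rules out $\tau^*<\infty$. If $\tau^*=\infty$, there are infinitely many turns, and each raises $E$ by at least a fixed amount. This contradicts $E\le1/8$ and proves the claim of Step II.

Finally, $E(z^t)=E(\tilde z^t)+O(\eta_0)\ge1/18$ if $\eta_0$ is small enough. By (15), both $z^t$ and $\tilde z^t$ have Nash gap at least $1/6$. After rescaling the rewards to $[0,1]$, the gap is at least $1/12$. This proves Theorem 5.1. ∎
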